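\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\square$\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\Lb}{{\boldsymbol\Lambda}}
\newcommand{\Gb}{{\boldsymbol\Gamma}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{{\sc Local and Global Pure Point Spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a multi-colored Delone set of finite local complexity has pure
point dynamical spectrum as soon as its diffraction is pure point near one
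sufficiently large sphere or, on the line, in one interval, however short.
For Meyer sets any open set will do, unless the continuous diffraction is
concentrated on hyperplanes.
\end{abstract}

\section{Introduction}

Pure point diffraction is a condition on the whole of frequency space, of
which an experiment sees only a small part. The objective of this paper is
to show that for point sets of finite local complexity (FLC) a small part is
enough.

Lee, Moody and Solomyak \cite{LMS} proved that a Delone multiset in $\R^d$
with FLC and uniform cluster frequencies has pure point dynamical spectrum if
and only if each of its colors has pure point diffraction. The equivalence
has since been extended to point processes and to invariant measures on
spaces of measures \cite{Gou,BL,LS}, and pure point diffraction has been
characterized by mean almost periodicity \cite{LSS}. In all these results the
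continuous part of the diffraction is required to vanish everywhere.

Our main result (Theorem~\ref{thm-main}) requires it to vanish only on an
open set $\Omega$, inside which the Bragg peaks are unrestricted and may be
dense. For $d=1$, {\em every} non-empty open set is allowed. Thus the
continuous diffraction of an FLC set on the line is either absent or present
in every interval. For $d\ge2$ it suffices that the projection of $\Omega$ to
each hyperplane contain a ball of radius greater than $c_d/\eta$, where $\eta$
is the minimal distance between points, $c_2=2$, and $c_d\sim 2d/\pi$. For
instance, $\Omega$ may be an arbitrarily thin neighborhood of one sphere of
such a radius, with any center. The constant $c_d$ is optimal up to an
absolute factor. Neither cluster frequencies nor ergodicity are assumed.

For $d\ge2$ an arbitrary open set cannot suffice, because a disordered stack
of periodic layers scatters diffusely only along lines. For Meyer sets we
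show that every exception is degenerate in a similar way
(Theorem~\ref{thm-meyer}): the continuous diffraction either has full support
or is carried by finitely many periodic families of hyperplanes.

The closest earlier result that we know is due to Strungaru
\cite[Cor.~9.1]{Str1}, \cite{Str2}. For a Meyer set the continuous diffraction
is zero or has relatively dense support, so it suffices to inspect a solid
ball whose radius depends on a covering model set. His proofs use the Meyer
property throughout. A second line of work concerns gaps in the {\em whole}
spectrum. Such a gap forces periodicity for finitely valued processes on $\Z$
(Borichev, Sodin and Weiss \cite{BSW}, after Szeg\H{o} and Helson) and for FLC
subsets of $\R$ (\cite{IK}, \cite[Th.~5.1]{KL}). The extension to $\Z^d$ is
asked for in \cite{BSW} and is obtained under stronger spectral assumptions
in \cite{LR}.

We pass from a gap in the continuous part to a true gap by subtracting two
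copies of the point set which are independent given all the eigenfunctions.
The difference need not have FLC, or even uniformly discrete support, since
points of opposite sign may nearly cancel. Most of Section~3 is spent on
these near-cancellations. Section~4 treats Meyer sets by a counting argument.
In the last section we discuss sharpness, what survives without FLC, and what
remains open.

\section{Multisets, diffraction, and spectral gaps}

We write $B_R(x)$ for the closed ball of radius $R$ about $x$, and
$B_R=B_R(0)$. A set is {\em $\eta$-separated} if its distinct points are at
distance at least $\eta$. We put $\delta_\Gam=\sum_{x\in\Gam}\delta_x$ and
$\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi ix\cdot\xi}\,dx$. The mass of a
measure $E$ at the point $x$ is denoted by $E\{x\}$.

A Delone set $\Lam\subset\R^d$ has {\em FLC} if $\Lam-\Lam$ has finitely many
points in every ball. A {\em Delone multiset with FLC} is a family
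$\Lb=(\Lam_i)_{i\le m}$ of Delone sets whose union is a Delone set with FLC.
Its {\em hull} $X_\Lb$ is the closure of its translation orbit, where
$\Gb_n\to\Gb$ means that $\Gb_n+u_n$ and $\Gb$ agree on $B_{L_n}$ for some
$u_n\to0$ and $L_n\to\infty$. The hull is a compact metric space \cite{LMS}.

Fix any translation invariant Borel probability measure $\mu$ on $X_\Lb$, and
let $U_xf(\Gb)=f(\Gb-x)$. The {\em spectral measure} $\sigma_f$ of
$f\in L^2(\mu)$ is defined by
$(U_xf,f)=\int e^{2\pi ix\cdot\xi}\,d\sigma_f(\xi)$. Let $\Hk_{pp}$ be the
closed span of the eigenfunctions. Truncations, products and conjugates of
eigenfunctions satisfy eigenvalue equations, so $\Hk_{pp}=L^2({\mathcal K})$
for an invariant $\sigma$-algebra ${\mathcal K}$. The system has {\em pure point
dynamical spectrum} if $\Hk_{pp}=L^2(\mu)$.

For a Schwartz function $\varphi$ let
$f_{i,\varphi}(\Gb)=(\varphi*\delta_{\Gam_i})(0)$, a continuous function on the
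hull. The {\em diffraction measure} of color $i$ is the positive measure
$\sigma_i$ determined by
$$
\sigma_{f_{i,\varphi}}=|\widehat\varphi|^2\sigma_i\quad\mbox{for all }\varphi ,
$$
see \cite{BL}. If $\Lb$ has uniform cluster frequencies, then $\mu$ is unique,
and by Dworkin's argument $\sigma_i$ is the Fourier transform of the
autocorrelation of $\delta_{\Lam_i}$ \cite{Dwor,LMS}. If $\mu$ is ergodic, the
same holds with $\Gam_i$ in place of $\Lam_i$ for almost every $\Gb$. A measure
is {\em pure point on} a set if its continuous part gives that set no mass.

\begin{theorem}[\cite{LMS,Gou,BL}]\label{thm-old}
The dynamical spectrum is pure point if and only if every $\sigma_i$ is pure
point.
\end{theorem}

Indeed, the second condition says that all $f_{i,\varphi}$ are
${\mathcal K}$-measurable, and these functions generate the Borel
$\sigma$-algebra.

Our arguments deal with one color at a time. From now on a plain $\Lam$
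denotes a single Delone set with FLC, $\sigma$ is its diffraction measure with
respect to an invariant measure $\mu$ on $X_\Lam$, and $\sigma_c$ is the
continuous part of $\sigma$. Every $\Gam\in X_\Lam$ satisfies
$\Gam-\Gam\subset\Lam-\Lam$.

\begin{defi}
A non-empty open set $\Omega$ is a {\em gap} of a tempered distribution $E$ if
$\widehat E$ vanishes on $\Omega$.
\end{defi}

Equivalently, $E*\varphi=0$ whenever $\widehat\varphi\in C_c^\infty(\Omega)$.
This property is preserved by translations, linear combinations and weak
limits. We produce gaps by means of the relatively independent joining
\cite{Fur}. Conditioning on ${\mathcal K}$ was used to split the diffraction by
Aujogue \cite{Auj}.

\begin{lemma}\label{lem-join}
Let $Y$ be a compact metric $\R^d$-space with an invariant probability
measure $\nu$, and let $y\mapsto\Gam(y)\in X_\Lam$ be a continuous equivariant
map taking $\nu$ to $\mu$. For $z=(y,y')$ put
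$$
D_z=\delta_{\Gam(y)}-\delta_{\Gam(y')},\qquad \Phi_\varphi(z)=(\varphi*D_z)(0).
$$
There is an invariant probability measure $\lambda$ on $Y\times Y$ such that:
\begin{itemize}
\item[{\rm (a)}] the spectral measure of $\Phi_\varphi$ is
$2|\widehat\varphi|^2\sigma_c$;
\item[{\rm (b)}] if $\sigma$ is pure point on a non-empty open set $\Omega$,
then $\Omega$ is a gap of $D_z$ for every $z\in\supp\lambda$;
\item[{\rm (c)}] $f(y)=f(y')$ on $\supp\lambda$ for every continuous
eigenfunction $f$ on $Y$.
\end{itemize}
\end{lemma}

\pf Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the closed span
of its eigenfunctions. It is a conditional expectation, so
$\int f(y)g(y')\,d\lambda=\int\Pi f\,\Pi g\,d\nu$ defines an invariant
probability measure. For $\Phi(y,y')=f(y)-f(y')$ we have
$$
(U_x\Phi,\Phi)=2(U_xf,f)-2(U_x\Pi f,\Pi f).
$$
Hence $\sigma_\Phi$ is twice the continuous part of $\sigma_f$, which gives (a).
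A continuous function with zero spectral measure vanishes on the invariant
set $\supp\lambda$, which gives (b) and (c). \qed

We shall use three classical facts. For $n\ge1$ let $r_n=j_{n/2-1}/\pi$, where
$j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. Thus
$r_1=1/2$ and $r_n\sim n/(2\pi)$. Call $W:[0,\infty)\to[1,\infty)$ {\em
admissible} if it is non-decreasing and $\int_1^\infty r^{-2}\log W(r)\,dr<\infty$.

\begin{itemize}
\item[(I)] (Ingham's inequality, \cite[Ch.~8]{KoLo}.) If $\Gam\subset\R^n$ is
$\eta$-separated and $R>r_n/\eta$, then the functions
$e_\gamma(\xi)=e^{2\pi i\gamma\cdot\xi}$, $\gamma\in\Gam$, form a Riesz sequence
in $L^2(B_R)$.
\item[(L)] (Levinson's theorem, \cite[Ch.~VII]{Koo}.) If $f\in L^1(\R)$ has a
gap and $\int_1^\infty h^{-2}\log\big(\int_{-\infty}^{-h}|f|\big)\,dh=-\infty$,
then $f=0$.
\item[(P)] If $W$ is admissible, $\Omega\subset\R^d$ is open and $\xi\in\Omega$,
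then there is $\varphi$ with $\widehat\varphi\in C_c^\infty(\Omega)$,
$\widehat\varphi(\xi)=1$ and $|\varphi(x)|+|\nabla\varphi(x)|\le C/W(|x|)$.
\end{itemize}
Fact (P) comes from the existence of non-zero entire functions of arbitrarily
small exponential type which are $O(1/W(|x|))$ on the real line
\cite[Ch.~IV]{Koo}. One applies this to a larger admissible weight, takes a
tensor product, convolves with a bump function to control the gradient, and
multiplies by a character and a constant.

For one separated set the next lemma is well known, see \cite{LO}. The
averaging step in the proof is Haraux's, see \cite{KoLo}.

\begin{lemma}\label{lem-gap}
Let $E$ be a measure with bounded weights on the union of $\eta$-separated
sets $\Gam_1,\dots,\Gam_k\subset\R^n$. If an open ball of radius greater than
$kr_n/\eta$ is a gap of $E$, then $E=0$.
\end{lemma}

\pf Choose $R>R'>r_n/\eta$ with $kR$ less than the radius of the gap, and fix
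$x\in\R^n$. We claim that $e_x$ is not in the closed span of
$\{e_\gamma:\gamma\in\Gam_j\setminus\{x\}\}$ in $L^2(B_R)$. Otherwise, by (I),
$1=\sum c_\gamma e_{\gamma-x}$ on $B_R$ with $(c_\gamma)\in\ell^2$. Subtracting
from both sides their means over balls of radius $R-R'$ gives
$0=\sum c_\gamma(1-\kappa_\gamma)e_{\gamma-x}$ on $B_{R'}$, with all
$|\kappa_\gamma|<1$. By (I) all $c_\gamma$ vanish, which is absurd.

So there is $f_j$ with $\widehat{f_j}\in L^2(B_R)$, $f_j(x)=1$, and $f_j=0$ on
$\Gam_j\setminus\{x\}$. Multiply $f_1\cdots f_k$ by a Schwartz function which
equals $1$ at $x$ and has its spectrum in a suitably placed small ball. The
result is a Schwartz function $f$ with $0=E(f)=E\{x\}$. \qed

For a unit vector $\om$, the {\em shadow of $\Omega$ along $\om$} is the
orthogonal projection of $\Omega$ to $\om^\perp$. Put
$$
\eta(\om)=\inf\{|v|:\ 0\ne v\in(\Lam-\Lam)\cap\om^\perp\}\in(0,\infty].
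$$
For a Schwartz function $g$ let
$$
g^*(x)=\sup_{B_1(x)}(|g|+|\nabla g|),\qquad
\|g\|=\sup_\Gam\sum_{x\in\Gam}g^*(x),
$$
where $\Gam$ runs over the $1$-separated sets. This norm is translation
invariant.

\begin{lemma}\label{lem-half}
Let $E=\sum_{j\le k}\pm\delta_{\Gam_j}$, with $\Gam_j\in X_\Lam$, have a gap
$\Omega$. If $d\ge2$, assume that the shadow of $\Omega$ along $\om$ contains a
ball of radius greater than $kr_{d-1}/\eta(\om)$. Suppose that for all integers
$h\ge1$ and all $g\in C_c^\infty(\{x\cdot\om<-h-2\})$,
$$
|E(g)|\le C\beta(h)\|g\|,
$$
where $\beta(h)\in[0,1]$ is non-increasing and
$\sum h^{-2}\log(1/\beta(h))=\infty$. Then $E=0$. In particular, this is so if
$E$ vanishes on $\{x\cdot\om<0\}$.
\end{lemma}

\pf By truncation the estimate extends to Schwartz functions supported in
the same half-spaces. Write $x=(x_1,x')$ with $x_1=x\cdot\om$. Take an open box
$I\times V\subset\Omega$, a function $\psi$ with
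$\widehat\psi\in C_c^\infty(V)$, and $y'\in\R^{d-1}$ (for $d=1$ take $\psi=1$).
Then
$$
E_1=\sum_xE\{x\}\,\psi(y'-x')\,\delta_{x_1}
$$
is a translation bounded measure on $\R$ with gap $I$. For
$g_1\in C_c^\infty(\R)$ the function $E_1*g_1$ is bounded, has gap $I$, and is
$O(\beta(h))$ on $(-\infty,-h-c]$ for some constant $c$. Its product with a
non-zero Schwartz function of small spectrum satisfies the hypotheses of (L).
The latter function is analytic, so $E_1*g_1=0$. Hence $E_1=0$.

Every atom of $E_1$ therefore vanishes, for all choices of $\psi$ and $y'$.
This says that $V$ is a gap of the restriction of $E$ to each hyperplane
$\{x_1=\mbox{const}\}$. The sets $V$ cover the shadow, so the shadow is a gap of
each restriction. The restrictions live on unions of $k$ sets with separation
$\eta(\om)$, and they vanish by Lemma~\ref{lem-gap}. \qed

\section{Local and global pure pointedness}

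\subsection{A local equivalence theorem}

\begin{defi}
For $d\ge2$, an open set $\Omega\subset\R^d$ is {\em wide} for $\Lam$ if, for
every unit vector $\om$, its shadow along $\om$ contains a ball of $\om^\perp$
of radius greater than $4r_{d-1}/\eta(\om)$. For $d=1$ every non-empty open set
is called wide.
\end{defi}

If $d\ge2$ and $\Lam$ is $\eta$-separated, every neighborhood of a sphere of
radius greater than $c_d/\eta$ is wide, where $c_d=4r_{d-1}$. An open set which
meets every line is wide for all $\Lam$.

\begin{theorem}\label{thm-main}
Let $\Lb$ be a Delone multiset with FLC and let $\mu$ be any invariant
probability measure on $X_\Lb$. Then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $(X_\Lb,\mu,\R^d)$ has pure point dynamical spectrum;
\item[{\rm (ii)}] each $\sigma_i$ is pure point;
\item[{\rm (iii)}] each $\sigma_i$ is pure point on some open set which is wide
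for $\Lam_i$.
\end{itemize}
\end{theorem}

Four lemmas precede the proof. Fix $\Lam$ and a wide set $\Omega$. By rescaling
we may assume that $\Lam$ is $1$-separated. Then for $\Gam\in X_\Lam$ and
$|t|\le1$,
\begin{equation}\label{eq-lip}
|\delta_{\Gam+t}(g)-\delta_\Gam(g)|\le|t|\,\|g\|.
\end{equation}
Choose $b$ such that every ball of radius $b$ meets every member of $X_\Lam$.
By FLC, for each $R$ there is $\e(R)\in(0,1/4)$ with the following property.
\begin{itemize}
\item[(F)] If a sum of at most eight vectors of $(\Lam-\Lam)\cap B_R$ has norm at
most $\e(R)$, then it is zero.
\end{itemize}
Let $Z$ be the set of pairs $z=(\Gam,\Gam')\in X_\Lam\times X_\Lam$ for which
$\Omega$ is a gap of $D_z=\delta_\Gam-\delta_{\Gam'}$. It is compact and
invariant. We shall show that $D_z$ depends continuously on $z$, {\em uniformly
over all of $\R^d$}. The first step is an expansiveness argument in the manner
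of Boyle and Lind \cite{BoLi}.

\begin{lemma}\label{lem-inj}
{\rm (a)} There are $K_0,\e_0>0$ such that if $(\Gam,\Gam')\in Z$, $|s|\le\e_0$,
and $\Gam'=\Gam+s$ on some ball of radius $K_0$, then $\Gam'=\Gam+s$.

{\rm (b)} If $(\Gam,\Gam')\in Z$ and $\Gam\ne\Gam'$, there are $K\ge b+1$ and
$\e_1>0$ such that every ball of radius $K-1$ contains a point of one of the
two sets at distance at least $\e_1$ from the other set.
\end{lemma}

\pf (a) Otherwise there are $(\Gam_n,\Gam_n')\in Z$ and $s_n\to0$ such that
$\Gam_n+s_n$ and $\Gam_n'$ agree on a ball of radius $n$ but not everywhere.
Translate so that $0$ is a point of disagreement nearest to the center. The two
sets then agree in an open ball of radius at least $n$ with $0$ on its
boundary. For large $n$ they have a common point $y\in B_{2b+1}$. One of them
contains $0$. Writing a point $x$ of the other as $(x-y)+(y-0)$, we see from (F)
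that $|x|>\e(2b+2)$. A subsequence therefore converges to a pair in $Z$ whose
members differ at $0$ and agree on an open half-space. This contradicts
Lemma~\ref{lem-half}.

(b) Let $K=K_0+b+2$ and $\e_1\le\min\{\e_0,\e(2K)/2\}$. If $B_{K-1}(x)$ contains
no point of the required kind, then each point of either set in this ball
belongs to a pair $p\in\Gam$, $p'\in\Gam'$ with $|p'-p|<\e_1$. By (F) all the
vectors $p'-p$ equal one vector $s$. So $\Gam'=\Gam+s$ on $B_{K-2}(x)$, and hence
everywhere. If this happened for arbitrarily small $\e_1$, we would have
$\Gam'=\Gam$. \qed

\subsection{Near-cancellations}

Throughout this subsection we fix $z=(\Gam,\Gam')\in Z$ with $\Gam\ne\Gam'$, and
a sequence $z_n=(\Gam_n,\Gam_n')\in Z$ such that
\begin{equation}\label{eq-align}
\Gam_n=\Gam\ \mbox{ and }\ \Gam_n'=\Gam'+t_n\ \mbox{ on }B_{L_n},\qquad
t_n\to0,\quad L_n\to\infty.
\end{equation}
Suppressing the index $n$, write
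$$
P=\Gam,\quad Q=\Gam_n,\quad P'=\Gam'+t_n,\quad Q'=\Gam_n',
$$
and put $F=\delta_P-\delta_Q$, $F'=\delta_{P'}-\delta_{Q'}$. Then $\Omega$ is a
gap of
\begin{equation}\label{eq-E}
E_n:=D_z-D_{z_n}=F-F'+(\delta_{\Gam'+t_n}-\delta_{\Gam'}).
\end{equation}

A {\em defect} is an atom of $F$ or an atom of $F'$; a common atom counts as
two defects. There are no defects in $B_{L_n}$. An atom $p$ of $F$ and an atom
$p'$ of $F'$ are {\em mates} if they have the same sign and $|p'-p|<1/3$. A
defect has at most one mate. We assign to both mates the {\em shift} $p'-p$ and
the {\em size} $\ell(p)=\ell(p')=|p'-p|$. A defect without a mate has size $1$.
From (\ref{eq-lip}) and (\ref{eq-E}),
\begin{equation}\label{eq-est}
|E_n(g)|\le\sum_{q\ {\rm defect}}\ell(q)\,g^*(q)+|t_n|\,\|g\|,
\end{equation}
and the defects form four $1$-separated sets. For $a>0$ let
$\rho_n(a)\in[L_n,\infty]$ be the least norm of a defect of size greater than
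$a$.

\begin{lemma}\label{lem-link}
There are $a_0\in(0,1/4)$ and numbers $\e'(R)\in(0,1/4)$ such that, for all
large $n$, all $R>0$, and all $x$ with $|x|\le\rho_n(a_0)$:
\begin{itemize}
\item[{\rm (a)}] distinct points of $P\cup Q$ in $B_R(x)$ are more than $\e'(R)$
apart, and the same holds for $P'\cup Q'$;
\item[{\rm (b)}] all defects in $B_R(x)$ of size at most $\e'(R)$ have the same
shift.
\end{itemize}
\end{lemma}

\pf Take $K,\e_1$ from Lemma~\ref{lem-inj}(b). Let
$a_0=\min\{\e_1/3,\e(6K)/2\}$, and let $n$ be so large that $|t_n|\le a_0$ and
$L_n>2K$. Call $x$ {\em linked} if $B_K(x)$ contains points $p\in P$, $q\in Q$,
$p'\in P'$, $q'\in Q'$ such that each of $p-q$ and $p'-q'$ is a sum of two
vectors of $(\Lam-\Lam)\cap B_{3K}$.

Let $x$ be linked and $R\ge2K$. The difference of two points of $P\cup Q$, or of
$P'\cup Q'$, in $B_R(x)$ is then a sum of at most four vectors of
$(\Lam-\Lam)\cap B_{2R}$. The difference of the shifts of two pairs of mates in
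$B_R(x)$ is a sum of at most eight. By (F), assertions (a) and (b) hold, with a
uniform $\e'(R)$, at every point within distance $K+1$ of a linked point. So it
suffices to show that every $x$ with $|x|<\rho_n(a_0)-K$ is linked.

The origin is linked, by (\ref{eq-align}). Proceeding along the segment from $0$
to $x$, we may assume that some $x_0\in B_K(x)$ is linked. All defects in
$B_K(x)$ have size at most $a_0$, and they lie in $B_{3K}(x_0)$ together with
their mates. By the preceding paragraph they have a common shift $s$.

By Lemma~\ref{lem-inj}(b), $B_K(x)$ contains a point $y$ of one of $P,P'$ at
distance greater than $a_0$ from the other. Say $y\in P'$, the other case being
symmetric. Then $y$ is not an atom of $F'$, so $y\in P'\cap Q'$, and we take
$p'=q'=y$. If $P\cap Q$ also meets $B_K(x)$, we are done. If not, choose any
$p\in P$ and $q\in Q$ in $B_K(x)$. Both are defects, so $p+s\in P'$ and
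$q+s\in Q'$. Now
$$
p-q=\big((p+s)-y\big)+\big(y-(q+s)\big)
$$
has the required form. \qed

A {\em $\theta$-record} is a defect of least norm among those of size at least
$\theta$. The next lemma says that sizes must grow fast around a small record.

\begin{lemma}\label{lem-rec}
Let $W$ be admissible. There are no sequences $n_k\to\infty$ and
$0<\theta_k\to0$, with $\theta_k$-records $p_k$ for the indices $n_k$, such that
$|t_{n_k}|\le\theta_k^2$ and
\begin{equation}\label{eq-good}
\ell(q)\le\theta_kW(|q-p_k|)\quad\mbox{for all defects }q.
\end{equation}
\end{lemma}

\pf Suppose that there are. The roles of $F$ and $F'$ below are interchangeable,
so we assume that the $p_k$ are atoms of $F$. For large $k$ we have
$L_{n_k}\le|p_k|\le\rho_{n_k}(a_0)$, and $p_k$ has a shift $s_k$ with
$\theta_k\le|s_k|\le\theta_kW(0)$. Pass to a subsequence along which
$$
s_k/\theta_k\to v\ne0,\quad p_k/|p_k|\to\om,\quad
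P-p_k\to P_\infty,\quad Q-p_k\to Q_\infty,
$$
and let $F_\infty=\delta_{P_\infty}-\delta_{Q_\infty}$. By
Lemma~\ref{lem-link}(a), $F_\infty\{0\}\ne0$.

Fix $R$. By (\ref{eq-good}) and Lemma~\ref{lem-link}(b), for large $k$ all
defects in $B_R(p_k)$ have the shift $s_k$. They thus have size at least
$\theta_k$, and hence norm at least $|p_k|$. Since $|p_k|\to\infty$, it follows
that $F_\infty$ vanishes on $\{x\cdot\om<0\}$.

Given $\xi\in\Omega$, take $\varphi$ from (P) for the admissible weight
$W(2r)(1+r)^{d+1}$. For $y\in\R^d$ put $g=\varphi(y-\cdot)$, so that
$W(|x|)g^*(x)=O(|x|^{-d-1})$. Consider the identity
$$
0=\theta_k^{-1}E_{n_k}\big(g(\cdot-p_k)\big).
$$
The last term of (\ref{eq-E}) contributes $O(\theta_k)$ to it. An atom $p_k+x$ of
$F$ with $|x|\le R$ contributes, together with its mate,
$\pm\theta_k^{-1}(g(x)-g(x+s_k))$. By (\ref{eq-good}), the remaining defects
contribute $O(1/R)$, uniformly in $k$. Letting $k\to\infty$ and then
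$R\to\infty$ gives $F_\infty(v\cdot\nabla g)=0$. Thus
$F_\infty*(v\cdot\nabla\varphi)=0$. As $\xi$ was arbitrary,
$\Omega\setminus v^\perp$ is a gap of $F_\infty$.

For $d\ge2$, the shadow of $\Omega\setminus v^\perp$ along $\om$ is that of
$\Omega$ with at most a hyperplane of $\om^\perp$ removed. So it contains a ball
of radius greater than $2r_{d-1}/\eta(\om)$. In every dimension,
Lemma~\ref{lem-half} for two sets now gives $F_\infty=0$, a contradiction. \qed

\subsection{Proof of the equivalence theorem}

\begin{lemma}\label{lem-equi}
If $z_n\to z$ in $Z$, then $\sup_{\|g\|\le1}|D_{z_n}(g)-D_z(g)|\to0$.
\end{lemma}

\pf By (\ref{eq-lip}) we may translate the $z_n$ by vectors tending to $0$, and
so assume (\ref{eq-align}). If $\Gam=\Gam'$, then Lemma~\ref{lem-inj}(a) gives
$\Gam_n'=\Gam_n+t_n$ for large $n$, and (\ref{eq-lip}) finishes the proof.

Let $\Gam\ne\Gam'$. By (\ref{eq-est}) it suffices to show that the supremum of
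the sizes of the defects tends to $0$. Suppose not. Then, along a subsequence,
$\rho_n(a)<\infty$ for all sufficiently small $a\le a_0$. Fix such an $a$ and
write $\rho_n=\rho_n(a)$. Put $\beta_n(0)=1$. For an integer $h\ge1$ let
$\beta_n(h)\le a$ be the largest size of a defect of norm at most $\rho_n-h$, or
$0$ if there is none. Along a further subsequence, $\beta_n(h)\to\beta(h)$ for
every $h$. The function $u(h)=\log(1/\beta(h))$ is non-decreasing, and positive
for $h\ge1$.

\smallskip
{\em Case 1: $\sum u(h)/h^2=\infty$.} Let $p_n$ be a defect of norm $\rho_n$ and
size greater than $a$. Say it is a positive atom of $F$, the other cases being
alike. By Lemma~\ref{lem-link}(a), $F$ has no other atom within $\e'(1)$ of
$p_n$. Also $F'$ has no positive atom within $a$ of $p_n$. So
$F-F'\ge\delta_{p_n}$ on a ball of fixed radius about $p_n$.

Along a subsequence, $p_n/\rho_n\to\om$ and the translates of $E_n$ by $-p_n$
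converge to a measure $E$. It is non-zero by what was just shown and
(\ref{eq-E}). It is a signed sum of four Dirac combs of members of $X_\Lam$, and
it has the gap $\Omega$. By (\ref{eq-est}), $|E(g)|\le4\beta(h)\|g\|$ for
$g\in C_c^\infty(\{x\cdot\om<-h-2\})$. This contradicts Lemma~\ref{lem-half}.

\smallskip
{\em Case 2: $\sum u(h)/h^2<\infty$ and $\beta(h)\to0$.} Here
$\liminf u(h)/h=0$, so there are arbitrarily large $N$ with
$u(N)/N\le u(h)/h$ for $1\le h\le N$. For such an $N$ put $\kappa=2u(N)/N$, and
let $h_*$ maximize $\beta(h)e^{\kappa h}$ over $0\le h\le N$. Comparison with
$h=N$ gives $e^{\kappa h_*}\ge e^{u(N)}$, so $h_*\ge N/2$. Moreover,
$$
\beta(h_*-j)\le\beta(h_*)e^{\kappa j}\le\beta(h_*)e^{2u(j)}
\qquad(0\le j\le h_*).
$$
Let $\theta=\beta(h_*)/2$. Choose $n\ge N$ such that $|t_n|\le\theta^2$,
$\beta_n(h_*)>\theta$, and $\beta_n(h)\le2\beta(h)$ for $h\le h_*$. There is then
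a $\theta$-record $p$, and $|p|\le\rho_n-h_*$. For any defect $q$, putting
$j=\min\{\lceil|q-p|\rceil,h_*\}$, we get
$$
\ell(q)\le\beta_n(h_*-j)\le4\theta e^{2u(j)}.
$$
So (\ref{eq-good}) holds with the admissible weight
$W(r)=4e^{2u(\lceil r\rceil)}$, which does not depend on $N$. As $N\to\infty$ we
have $\theta\to0$, contrary to Lemma~\ref{lem-rec}.

\smallskip
{\em Case 3: $\beta(h)\to2\theta>0$.} The first two cases being impossible, this
one occurs for every small $a$, with $\theta=\theta(a)\le a$. Choose $h_0\ge1$
with $\beta(h_0)<4\theta$ and an integer $h_1\ge h_0+1/\theta$. Take $n\ge1/a$
such that $|t_n|\le\theta^2$, $\beta_n(h_0)<4\theta$ and $\beta_n(h_1)>\theta$. A
$\theta$-record $p$ exists and has $|p|\le\rho_n-h_1$. The defects within
distance $1/\theta$ of $p$ have size less than $4\theta$. Any other defect $q$
has size at most $1\le\theta|q-p|$. So (\ref{eq-good}) holds with $W(r)=4+r$.
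Letting $a\to0$ contradicts Lemma~\ref{lem-rec} once more. \qed

\noindent{\em Proof of Theorem~\ref{thm-main}.}
(i) $\Leftrightarrow$ (ii) is Theorem~\ref{thm-old}, and (ii) $\Rightarrow$
(iii) holds because $\R^d$ is wide.

(iii) $\Rightarrow$ (ii) Fix a color $i$, let $\Lam=\Lam_i$, and push $\mu$
forward to $X_\Lam$, so that $\sigma=\sigma_i$. Let $\Omega$ be a wide set on
which $\sigma$ is pure point. Apply Lemma~\ref{lem-join} with $Y=X_\Lam$. By part
(b), $\supp\lambda\subset Z$. We have $U_x\Phi_\varphi(z)=D_z(\varphi(x-\cdot))$,
and $\|\varphi(x-\cdot)\|$ does not depend on $x$. By Lemma~\ref{lem-equi}, the
bounded family $\{U_x\Phi_\varphi:x\in\R^d\}$ is equicontinuous on $Z$. It is
therefore relatively compact in $C(Z)$, and so in $L^2(\lambda)$.

A vector with relatively compact orbit has a pure point spectral measure. By
part (a), this measure is $2|\widehat\varphi|^2\sigma_c$, which has no atoms. So
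it vanishes for every $\varphi$, and $\sigma_c=0$. \qed

\section{Meyer sets and arbitrary open sets}

A Delone set $\Lam$ is a {\em Meyer set} if $\Lam-\Lam$ is uniformly discrete.

\begin{theorem}\label{thm-meyer}
Let $\Lam\subset\R^d$ be a Meyer set and let $\mu$ be any invariant probability
measure on $X_\Lam$. If $\sigma$ is pure point on some non-empty open set
$\Omega$, then there are non-zero vectors $v_1,\dots,v_J$ such that
$$
\supp\sigma_c\subset\bigcup_{j\le J}\{\xi:\ v_j\cdot\xi\in\Z\}.
$$
\end{theorem}

In particular, $\sigma$ then has no absolutely continuous part anywhere. Also,
when the colors are Meyer sets, the conditions of Theorem~\ref{thm-main} are
equivalent to the following one: each $\sigma_i$ is pure point on some non-empty
open set and on every hyperplane.

We may assume that $0\in\Lam$. By \cite[Th.~3.1]{Lag}, the group $M$ generated
by $\Lam$ is finitely generated, and for an isomorphism $A:M\to\Z^n$ there is a
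linear map $L:\R^d\to\R^n$ such that $A-L$ is bounded on $\Lam$. Put
$$
M_t=\{x\in M:\ |Ax-Lx|\le t\},
$$
and fix $t$ with $\Lam\subset M_t$. Each of the sets $M_s$ is locally finite, and
$M_s\pm M_s\subset M_{2s}$.

We need two lemmas. The first is a relative of the lower bounds of Borwein and
Erd\'elyi \cite{BE} for polynomials on an arc.

\begin{lemma}\label{lem-low}
Let $S\subset\R^d$ be such that $S-S$ is locally finite, and let $B$ be a ball.
There is $C$ such that every non-zero measure $E$ on $S$, with integer weights
and total variation at most $H$, where $2\le H<\infty$, satisfies
$$
\sup_B|\widehat E|\ge\exp(-C\log^2H).
$$
\end{lemma}

\pf Choose orthogonal coordinates $x=(x_1,x')$ such that $v_1\ne0$ for all
non-zero $v\in S-S$. Let $\xi_0+[-a,a]^d\subset B$. Let
$\psi(x')=\int e^{-2\pi ix'\cdot\xi'}\chi(\xi')\,d\xi'$, where $\chi$ is a smooth
probability density supported in $[-a,a]^{d-1}$. Then $|\psi|\le\psi(0)=1$ (for
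$d=1$, $\psi=1$). Since $S$ is uniformly discrete, there is $K$ such that
$$
\sum_{x\in S:\ |x_1-y_1|\le1,\ |x-y|>K}|\psi(x'-y')|\le\tfrac14
\quad\mbox{for all }y.
$$
Choose $h\in(0,1]$ with $|v_1|\ge h$ for all non-zero $v\in(S-S)\cap B_K$.

Given $E$, define $T$ by $e^{2\pi Th}=4H$. Let $c$ be the minimum of $x_1$ on
$\supp E$, and let $y$ maximize $w(x)=|E\{x\}|\,e^{-2\pi T(x_1-c)}$. Then
$w(y)\ge1$. Consider the entire function
$$
G(\zeta)=\sum_xE\{x\}\,e^{-2\pi i\xi_0\cdot x}\,\psi(x'-y')\,
e^{2\pi i\zeta(x_1-c)}.
$$
It is bounded by $H$ in the upper half-plane. On $[-a,a]$ it is an average of
values of $\widehat E$ on $B$, multiplied by unimodular factors, so there it is
bounded by $\e=\sup_B|\widehat E|$.

At $\zeta=iT$ the term $x=y$ has modulus $w(y)$. No atom has $x_1\le y_1-h$,
since it would have $w(x)\ge4w(y)$. The atoms with $x_1\ge y_1+h$ contribute at
most $He^{-2\pi Th}w(y)=w(y)/4$. The remaining atoms $x\ne y$ have $|x-y|>K$, so
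they also contribute at most $w(y)/4$. Hence $|G(iT)|\ge1/2$.

The harmonic measure of $[-a,a]$ at $iT$ is
$\vartheta=\frac2\pi\arctan(a/T)\ge c'/\log H$. The two-constants theorem gives
$1/2\le\e^\vartheta H^{1-\vartheta}$, so $\e\ge(2H)^{-1/\vartheta}$. \qed

Let ${\mathcal D}$ be the set of measures $D$ with weights in $\{0,\pm1\}$ which
have the gap $\Omega$ and satisfy $\supp D-\supp D\subset M_{2t}$.

\begin{lemma}\label{lem-ann}
There is a non-zero finitely supported function $c:M\to\Z$ such that
$\sum_\gamma c(\gamma)D\{x+\gamma\}=0$ for all $D\in{\mathcal D}$ and all
$x\in\R^d$.
\end{lemma}

\pf Let ${\mathcal A}$ be the set of measures on $S=M_{4t}$ with weights in
$\{0,\pm1\}$ and gap $\Omega$. Let $k=k(N)=O(N^d)$ be the dimension of the span
of their restrictions to $B_N$. Choose $k$ members of ${\mathcal A}$ with
independent restrictions. We claim that for large $N$ their $2^k$ subset sums
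have distinct restrictions to the shell $N<|x|\le N+\sqrt N$.

Otherwise the difference $E$ of two such sums has the gap $\Omega$, has integer
weights of modulus at most $k$, vanishes on the shell, and has a non-zero
restriction $E_0$ to $B_N$. Fix a closed ball $B$ and $a>0$ with
$B+B_a\subset\Omega$. By (P) there is $\varphi$ with
$\supp\widehat\varphi\subset B_a$, $\int\varphi=1$ and
$|\varphi(x)|\le Ce^{-\sqrt{|x|}}$. Let $\chi$ be the convolution of $\varphi$
with the characteristic function of $B_{N+\sqrt N/2}$. The Fourier transform of
$\chi E$ vanishes on $B$. All atoms of $E$ are at distance at least $\sqrt N/2$
from the boundary of that ball, so the total variation of $\chi E-E_0$ is
$O(N^{2d}\exp(-N^{1/4}/2))$. The same bound then holds for
$\sup_B|\widehat{E_0}|$. For large $N$ this contradicts Lemma~\ref{lem-low} with
$H=O(N^{2d})$, and the claim follows.

The shell contains $O(N^{d-1/2})$ points of $S$. Therefore
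$2^k\le(2k+1)^{O(N^{d-1/2})}$, and $k=O(N^{d-1/2}\log N)$. The set
$M_{2t}\supset\Lam$ has at least a constant times $N^d$ points in $B_N$. So for
large $N$ there is a non-zero $c:M_{2t}\cap B_N\to\Z$ with
$\sum c(\gamma)E\{\gamma\}=0$ for all $E\in{\mathcal A}$.

Now let $D\in{\mathcal D}$ and $x\in\R^d$. If $x+M_{2t}$ misses $\supp D$, there
is nothing to prove. Otherwise $\supp D-x\subset M_{4t}$, so the translate of $D$
by $-x$ belongs to ${\mathcal A}$. \qed

\noindent{\em Proof of Theorem~\ref{thm-meyer}.}
Let $\pi:\R^n\to\R^d$ be the linear extension of $A^{-1}$. Since $x-\pi Lx$ is
bounded on the relatively dense set $\Lam$, the map $\pi L$ is the identity. Let
$v\in\R^d$ act on $X_\Lam\times\R^n/\Z^n$ by
$(\Gam,\tau)\mapsto(\Gam+v,\tau+Lv)$, and let $Y$ be the orbit closure of
$(\Lam,0)$. Regard $\tau$ as a coset in $\R^n$. Every $(\Gam,\tau)\in Y$ has the
following property, because it is closed and holds on the orbit:
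$$
\mbox{each }x\in\Gam\mbox{ equals }\pi w\mbox{ for some }w\in\tau
\mbox{ with }|w-Lx|\le t.
$$
As $Y$ maps onto $X_\Lam$ and $\R^d$ is amenable, $\mu$ lifts to an invariant
measure on $Y$. Apply Lemma~\ref{lem-join}. The characters of the torus are
continuous eigenfunctions, so the two components of any $z\in\supp\lambda$ have
the same $\tau$. By the property above, $\supp D_z-\supp D_z\subset M_{2t}$. Thus
$D_z\in{\mathcal D}$.

We finish with the dilation argument of Kari and Szabados \cite{KS}. Take $c$
from Lemma~\ref{lem-ann}, and define operators $C_l$, $l\ge1$, by
$(C_lD)\{x\}=\sum c(\gamma)D\{x+l\gamma\}$. Let $H=\sum|c(\gamma)|$ and
$D\in{\mathcal D}$. If $C_lD=0$ and $p>H$ is prime, then
$C_{pl}D\equiv C_l^{\,p}D=0\pmod p$. The weights of $C_{pl}D$ have modulus at most
$H$, so $C_{pl}D=0$. Starting from $C_1D=0$, we get $C_lD=0$ for all $l=1+jq$,
$j\ge0$, where $q=H!$.

For these $l$ the function $\sum c(\gamma)U_{l\gamma}\Phi_\varphi$ vanishes on
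$\supp\lambda$. By Lemma~\ref{lem-join}(a), every $\xi\in\supp\sigma_c$ satisfies
$$
\sum_\gamma c(\gamma)\,e^{2\pi i\gamma\cdot\xi}
\big(e^{2\pi iq\gamma\cdot\xi}\big)^j=0\qquad(j=0,1,2,\dots).
$$
By the Vandermonde determinant, the numbers $e^{2\pi iq\gamma\cdot\xi}$,
$\gamma\in\supp c$, are not all distinct. So $q(\gamma-\gamma')\cdot\xi\in\Z$ for
some $\gamma\ne\gamma'$ in $\supp c$. \qed

The last two paragraphs apply equally to the realizations of a stationary random
subset of $\Z^d$ whose spectral measure vanishes on a non-empty open set, since
almost all of them lie in ${\mathcal D}$ for $M=\Z^d$. The whole spectral measure
is then carried by finitely many families $\{v\cdot\xi\in\Z\}$ with
$0\ne v\in\Z^d$. For two-valued fields this is an extension to $\Z^d$ of the kind
asked for in \cite{BSW}.

\section{Concluding remarks: what if the hypotheses fail?}

{\em Small open sets.} Let $d\ge2$. Let ${\mathcal L}\subset\R^{d-1}$ be a lattice
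with minimal distance $1$, let $v\in\frac12{\mathcal L}\setminus{\mathcal L}$, and
let $(a_n)\in\{0,1\}^\Z$ be a two-sided Thue--Morse sequence. The stack
$$
\Lam=\bigcup_{n\in\Z}({\mathcal L}+a_nv)\times\{n\}
$$
is a $1$-separated Meyer set with uniform cluster frequencies, and
$$
\delta_\Lam=\tfrac12(\delta_{\mathcal L}+\delta_{{\mathcal L}+v})\otimes\delta_\Z
+\tfrac12(\delta_{\mathcal L}-\delta_{{\mathcal L}+v})\otimes
\sum_n(-1)^{a_n}\delta_n.
$$
The signed Thue--Morse comb has continuous diffraction \cite{Queff}. So
$\sigma_c$ is non-zero and is carried by the lines $\{k\}\times\R$, where $k$ is in
the dual lattice ${\mathcal L}^*$ and $k\cdot v\notin\Z$. Thus the hyperplanes
cannot be omitted from Theorem~\ref{thm-meyer}.

The example also shows that $c_d=4r_{d-1}$ cannot be replaced by any number
smaller than the minimal distance of ${\mathcal L}^*$. For $d=2$ this distance is
$1$, whereas $c_2=2$. For large $d$, rescaling the self-dual lattices of Conway
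and Thompson \cite[Ch.~II, \S9]{MH} makes it at least $(1+o(1))d/(2\pi e)$,
whereas $c_d\sim2d/\pi$. So $c_d$ is optimal up to an absolute factor.

\medskip
{\em Infinite local complexity.} Bj\"orklund \cite{Bj} has constructed, in every
dimension, ergodic Delone point processes whose diffraction vanishes in a
punctured neighborhood of $0$ and has a non-zero absolutely continuous part.
Hence neither the case $d=1$ of Theorem~\ref{thm-main} nor
Theorem~\ref{thm-meyer} extends to all Delone sets.

A large {\em solid} ball is still enough. For any stationary random
$\eta$-separated subset of $\R^d$, pure point diffraction on one ball of radius
greater than $2r_d/\eta$ implies pure point dynamical spectrum. Indeed, the
$\eta$-separated sets form a compact space in the vague topology, and the proofs
of Theorem~\ref{thm-old} and Lemma~\ref{lem-join} do not use FLC.
Lemma~\ref{lem-gap} with $k=2$ gives $D_z=0$ on $\supp\lambda$, and so
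$\sigma_c=0$.

\medskip
{\em What remains open.} For $d\ge2$ we have not determined the best value of
$c_d$. We also do not know whether Theorem~\ref{thm-meyer} holds for all Delone
sets with FLC. For $d=1$ it does, by Theorem~\ref{thm-main}. For $d\ge2$ our proof
of Lemma~\ref{lem-ann} needs a relatively dense family of translates to lie in one
set with FLC, and this is where the Meyer property enters.

\end{document}
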